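\documentclass{tac}

\usepackage{amsmath, amssymb}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}, breaklinks}

\address{}
\title{Characterising the category of compact Hausdorff spaces by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\newtheorem{claim}{Claim}

\renewcommand{\P}{\wp}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\KH}{\mathbf{KH}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\ulim}{lim}

\begin{document}

\maketitle
\begin{abstract}
Marra and Reggio characterised the category $\KH$ of compact Hausdorff spaces among pretoposes by filtrality, a condition that combines compactness, separation and zero-dimensionality. We show that separation is almost enough. \emph{If there is no measurable cardinal, then $\Set$ and $\KH$ are, up to equivalence, the only non-trivial well-pointed pretoposes with copowers of the terminal object in which every object is Hausdorff.} With no set-theoretic hypothesis, $\KH$ is singled out by testing compactness at $\omega$ and at measurable cardinals only. Strongly compact cardinals yield further examples, and we list all examples under the Generalised Continuum Hypothesis.
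\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s:introduction}
The category $\KH$ of compact Hausdorff spaces and continuous maps has been axiomatised in more than one way. Richter's axioms~\cite[Remark~4.7]{Richter1992} require the copowers of a generator $\1$ to be compact, in a suitable sense, and to be separated by their morphisms to $\1+\1$. Marra and Reggio proved that a non-trivial well-pointed pretopos with all copowers of its terminal object is equivalent to $\KH$ precisely when it is \emph{filtral}~\cite[Theorem~5.1]{MR2020}. This means that each object is a quotient of one whose subobjects are ordered like the closed subsets of a Stone space. Their theorem was extended to constructive mathematics in~\cite{BKRT2023}, and to compact ordered spaces in~\cite{MqR2025}. In Remark~6.10 of the latter paper it is observed that zero-dimensionality is not needed: the covering objects only have to be compact and separated.

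Each of these results assumes both compactness and separation. We show that compactness can very nearly be removed. Call an object \emph{Hausdorff} if, given two distinct points of it, the object is the union of a subobject missing the first point and a subobject missing the second. By a \emph{Hausdorff pretopos} we shall mean a non-trivial well-pointed pretopos, with all set-indexed copowers of its terminal object, whose objects are all Hausdorff. Two examples are $\KH$ and the category $\Set$ of sets and functions. Our main result, Theorem~\ref{t:main}, implies that \emph{there is no other, unless there is a measurable cardinal}. It also gives an unconditional strengthening of the theorem of Marra and Reggio: a Hausdorff pretopos is equivalent to $\KH$ as soon as decreasing chains of non-empty subobjects have non-empty intersection when their length is $\omega$ or a measurable cardinal. Only one chain of each such length needs to be checked.

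Marra and Reggio compare their axioms with Lawvere's axioms for $\Set$~\cite{Lawvere1964}. In the absence of measurable cardinals, our result places the two categories under a single list of axioms, so that any property which distinguishes them completes the list to a characterisation of either one. The roles of compactness and separation are not symmetric, for compactness alone does not characterise $\KH$ (Example~\ref{ex:compact}).

The large cardinals are not an artefact of the proof: each strongly compact cardinal gives rise to new Hausdorff pretoposes. We therefore go on to describe them all. Theorem~\ref{t:duality} identifies Hausdorff pretoposes with the classes of ultrafilters that satisfy a relative form of the ultrafilter theorem, and shows that they carry a duality which exchanges $\Set$ and $\KH$. Theorem~\ref{t:classification} constructs Hausdorff pretoposes from certain classes of cardinals, and shows that this list is complete under a weak form of the Generalised Continuum Hypothesis (GCH). We do not know if the list is complete without this assumption, which is used nowhere else in the paper.

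\medskip
Section~\ref{s:pretoposes} collects what we need about well-pointed pretoposes and introduces the Hausdorff axiom. In Section~\ref{s:representation} we represent each Hausdorff pretopos by a submonad of the ultrafilter monad. Section~\ref{s:commuting} contains the central argument, which turns a failure of compactness into an ultrafilter commuting with all members of that submonad. The main result is proved in Section~\ref{s:main}. Sections~\ref{s:duality} and~\ref{s:classification} treat the duality and the classification.

\medskip
Before starting, we indicate the earlier ideas on which we draw. The comparison with the ultrafilter monad is due to B\"orger~\cite{Borger1987}. That separation makes this comparison injective, and compactness makes it surjective, is shown in~\cite[Lemma~6.8]{MqR2025}; our problem is to obtain surjectivity from separation. Submonads of the ultrafilter monad and the topologies on their algebras were studied in~\cite{Manes2010}. Commuting ultrafilters are characterised under GCH in~\cite{Goldberg2021}, and Lemma~\ref{l:orthogonal} is a variant of that characterisation. Three results in other settings are similar in spirit to ours, although we do not use them. A $\mathrm{T}_1$-space all of whose powers are normal is compact~\cite{Noble1971}. Measurable cardinals govern the existence of non-trivial exact endofunctors of $\Set$~\cite{Blass1976}. They also appear as the thresholds of compactness for abstract logics~\cite{MS1983}.

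\begin{notation}
We work in G\"odel--Bernays set theory with choice, and all categories are locally small. We write $\0$ and $\1$ for initial and terminal objects, $\P(S)$ for the power-set of $S$, and $\sd$ for symmetric difference. Regular cardinals are infinite, and measurable and strongly compact cardinals are uncountable. If $U$ is an ultrafilter on $I$, then $\forall^U i\ \varphi(i)$ stands for $\{i\in I\mid \varphi(i)\}\in U$ and is read ``$\varphi(i)$ for $U$-most $i$''. The image of $U$ under a function $g$ is $g_*U$.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Well-pointed pretoposes}\label{s:pretoposes}
A \emph{pretopos} is a Barr-exact category with disjoint and universal finite coproducts. Its initial object is strict and all its epimorphisms are regular, see~\cite[Section~A1.4]{Elephant1}. It is \emph{non-trivial} if $\0\not\cong\1$. A \emph{point} of an object $X$ is a morphism $\1\to X$, and the pretopos is \emph{well-pointed} if the functor $\pt=\hom(\1,-)$ is faithful. Throughout this section we make the following assumption.
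\begin{assumption}\label{a:standing}
The category $\X$ is a non-trivial well-pointed pretopos in which all set-indexed copowers of $\1$ exist.
\end{assumption}
The first half of the next lemma is contained in~\cite[Sections~3 and~5]{MR2020}.
\begin{lemma}\label{l:monadic}
The functor $\pt\colon\X\to\Set$ is monadic, and it preserves regular epimorphisms and finite coproducts. The induced monad $T$ preserves finite coproducts and the singleton. Conversely, for any monad $T$ on $\Set$ with these two properties, $\Set^T$ satisfies Assumption~\ref{a:standing} and $\pt$ is its forgetful functor.
\end{lemma}
\begin{proof}
If $X$ has no points then the monomorphism $\0\to X$ is epic by well-pointedness, hence invertible. On the other hand, $\0$ has no points, being strict and not terminal. Pulling back a regular epimorphism along a point gives a regular epimorphism $Z\to\1$. Here $Z\not\cong\0$, so $Z$ has a point. Thus $\pt$ preserves regular epimorphisms. A point of $X+Y$ splits $\1$ as a coproduct, one of whose summands must have a point. So it factors through $X$ or through $Y$, and by disjointness not through both. Thus $\pt$ preserves finite coproducts.

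We have shown that $\1$ is a regular projective in the exact category $\X$. It has all copowers, and it is a regular generator because epimorphisms are regular. These conditions imply that $\pt$ is monadic~\cite[Theorem~4.4.5]{Borceux2}. The monad $T(I)=\pt\sum_I\1$ clearly has the stated properties.

Conversely, $\Set^T$ is exact for any monad $T$~\cite[Theorem~4.3.5]{Borceux2}. If $T$ preserves the singleton, the terminal algebra is free on one generator. So it represents the forgetful functor, and its copowers are the free algebras. If $T$ preserves finite coproducts then the forgetful functor creates them, as well as pullbacks. Hence they are disjoint and universal, and the initial algebra is empty.
\end{proof}
We may thus identify the objects of $\X$ with $T$-algebras, and subobjects with subalgebras. Subalgebras are closed under arbitrary intersections. They are also closed under finite unions, because $A\vee B$ is the image of $A+B$ and $\pt$ preserves finite coproducts and images. So the subalgebras of $X$ are the closed sets of a topological space $\Spec X$, the one considered in~\cite[Section~3]{MR2020}. This space is $\mathrm{T}_1$, since points are monomorphisms. Every morphism of $\X$ induces a continuous closed map. For $\X=\KH$ we recover the usual topology, and for $\X=\Set$ the discrete one.
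\begin{definition}\label{d:Hausdorff}
An object $X$ is \emph{Hausdorff} if for any two distinct points $p,q$ of $X$ there are subobjects $A,B$ with $A\vee B=X$, $p\notin A$ and $q\notin B$; that is, if $\Spec X$ is a Hausdorff space. A \emph{Hausdorff pretopos} is a category satisfying Assumption~\ref{a:standing} all of whose objects are Hausdorff.
\end{definition}
\begin{lemma}\label{l:normal}
The following statements are equivalent:
\begin{enumerate}
\item $\X$ is Hausdorff;
\item $\Spec X$ is normal for every $X$;
\item every object is a quotient of an object $Y$ with $\Spec Y$ normal.
\end{enumerate}
\end{lemma}
\begin{proof}
$1\Rightarrow 2$. Let $A,B$ be disjoint non-empty subalgebras of $X$. The union of $A\times A$, $B\times B$ and the diagonal is a subalgebra of $X\times X$ and an equivalence relation. In the quotient, $A$ and $B$ become two distinct points. The preimages of disjoint open neighbourhoods of these points separate $A$ from $B$.

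$2\Rightarrow 3$. Clear.

$3\Rightarrow 1$. The image of a normal space under a continuous closed surjection is normal, and normal $\mathrm{T}_1$-spaces are Hausdorff.
\end{proof}
\begin{definition}
Let $\kappa$ be a regular cardinal. We say that $\X$ is \emph{compact at $\kappa$} if, in every object, every decreasing chain $(S_\alpha)_{\alpha<\kappa}$ of non-initial subobjects has a common point.
\end{definition}
\begin{example}\label{ex:filtral}
An object $Y$ is \emph{filtral} if sending a subobject to the set of complemented subobjects above it is an order-reversing isomorphism onto the lattice of filters of the Boolean algebra of complemented subobjects. The category $\X$ is filtral if each object is a quotient of a filtral one~\cite[Definition~4.1]{MR2020}.

In a filtral object, two disjoint subobjects correspond to filters whose join is improper, so they are separated by a complemented subobject. Further, a chain of non-initial subobjects has a non-initial lower bound, because the union of a chain of proper filters is proper. The latter property passes to quotients. Hence a filtral $\X$ is Hausdorff, by Lemma~\ref{l:normal}, and compact at every regular cardinal. By contrast, $\Set$ is Hausdorff and is compact at no regular cardinal.
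\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The representation by ultrafilters}\label{s:representation}
Given an ultrafilter $U$ on $I$ and subsets $A_i$ of a set $S$, for $i\in I$, put
\[
\ulim_U A_i=\{s\in S\mid \forall^U i\ \ s\in A_i\}.
\]
This is the limit along $U$ in the compact Hausdorff space $\P(S)\cong 2^S$. It commutes with the Boolean operations, and is not affected by changing the $A_i$ outside a member of $U$. If each $W_i$ is an ultrafilter on $J$, so is $\ulim_U W_i\subseteq\P(J)$.
\begin{definition}
A class $\cU$ of ultrafilters is \emph{monadic} if it contains all principal ultrafilters, and contains $\ulim_U W_i$ whenever it contains $U$ and every $W_i$. We write $\cU(I)$ for the set of members of $\cU$ that are ultrafilters on $I$.
\end{definition}
A monadic class is closed under images, as one sees by taking the $W_i$ principal. Monadic classes are thus the same thing as submonads of the ultrafilter monad $\beta$. They preserve the singleton and finite coproducts, so the category of algebras $\Set^{\cU}$ satisfies Assumption~\ref{a:standing}. The class of principal ultrafilters gives $\Set$. The class $\beta$ of all ultrafilters gives $\KH$, by Manes' theorem~\cite[Section~1.5]{Manes1976}.

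Let $a\colon\cU(X)\to X$ be an algebra. For $U\in\cU(I)$ and $x\colon I\to X$, write $\ulim_U x_i=a(x_*U)$. If a subalgebra contains $x_i$ for $U$-most $i$, then it contains $\ulim_U x_i$. In other words,
\begin{equation}\label{eq:converges}
(x_i)\ \text{converges to}\ \ulim_U x_i\ \text{along}\ U\ \text{in}\ \Spec X.
\end{equation}
Each power-set $\P(S)$ is a $\cU$-algebra under the limits defined above. We call its subalgebras \emph{$\cU$-closed}.
\begin{proposition}\label{p:representation}
Every Hausdorff pretopos is equivalent to $\Set^{\cU}$ for a unique monadic class $\cU$.
\end{proposition}
\begin{proof}
Let $T$ be the monad of Lemma~\ref{l:monadic}. For $A\subseteq I$, identify $T(A)$ with the subalgebra of $T(I)$ generated by $A$. Since $T$ preserves finite coproducts, B\"orger's theorem says that
\[
\xi_I\colon T(I)\to\beta(I),\quad t\mapsto\{A\subseteq I\mid t\in T(A)\}
\]
defines the unique natural transformation $T\to\beta$, and that $\xi$ is a morphism of monads. See~\cite[Theorem~2.1 and Corollary~2.3]{Borger1987} or~\cite[Section~1]{Leinster2013}.

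Let $t\neq t'$ in $T(I)$, and cover $T(I)$ by subalgebras $C\not\ni t$ and $C'\not\ni t'$. If $A\subseteq I$ is the set of generators lying in $C$, then $T(A)\subseteq C$ and $T(I\setminus A)\subseteq C'$. So $A$ belongs to $\xi_I(t')$ but not to $\xi_I(t)$. Hence $\xi$ identifies $T$ with a submonad of $\beta$.

Finally, an equivalence $\Set^{\cU}\simeq\Set^{\cU'}$ preserves $\1$ and its copowers, and so induces a natural isomorphism $\cU\cong\cU'$. By the uniqueness of $\xi$, this commutes with the inclusions into $\beta$. Therefore $\cU=\cU'$.
\end{proof}
An ultrafilter on an infinite cardinal $\kappa$ is \emph{uniform} if all its members have cardinality $\kappa$. For $\kappa$ regular, this means that it contains $\kappa\setminus\alpha$ for all $\alpha<\kappa$.
\begin{lemma}\label{l:compact-at}
Let $\cU$ be a monadic class and $\kappa$ a regular cardinal. Then $\Set^{\cU}$ is compact at $\kappa$ if, and only if, $\cU$ contains a uniform ultrafilter on $\kappa$.
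\end{lemma}
\begin{proof}
A common point of the subalgebras $\{U\in\cU(\kappa)\mid \kappa\setminus\alpha\in U\}$ of the free algebra $\cU(\kappa)$ is a uniform ultrafilter. Conversely, let $U\in\cU(\kappa)$ be uniform and $(S_\alpha)_{\alpha<\kappa}$ a decreasing chain of non-empty subalgebras. If $x_\alpha\in S_\alpha$, then $\ulim_U x_\alpha$ lies in every member of the chain.
\end{proof}
The proof shows that compactness at $\kappa$ can be tested on a single chain in $\sum_\kappa\1$. The next lemma is the classical reduction of compactness to chains, due to Alexandroff and Urysohn, in the form that we need.
\begin{lemma}\label{l:chains}
Let $\lambda$ be an infinite cardinal, and suppose the monadic class $\cU$ contains a uniform ultrafilter on every regular cardinal below $\lambda$. Then every family $\cA$ of fewer than $\lambda$ subsets of a set $I$ with the finite intersection property is contained in a member of $\cU(I)$.
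\end{lemma}
\begin{proof}
We use induction on $|\cA|$. If $\cA$ is finite, a principal ultrafilter will do. Otherwise, let $\kappa$ be the cofinality of $|\cA|$ and write $\cA$ as the union of an increasing chain $(\cA_\alpha)_{\alpha<\kappa}$ of families of smaller cardinality. Choose $W_\alpha\in\cU(I)$ containing $\cA_\alpha$, and a uniform $U\in\cU(\kappa)$. Then $\ulim_U W_\alpha$ contains $\cA$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commuting ultrafilters}\label{s:commuting}
Ultrafilters $U$ on $I$ and $V$ on $J$ \emph{commute} if, for every $R\subseteq I\times J$,
\[
\forall^U i\ \forall^V j\ (i,j)\in R\quad\Longleftrightarrow\quad\forall^V j\ \forall^U i\ (i,j)\in R.
\]
Equivalently, for all subsets $A_i$ of $J$, we have $\ulim_U A_i\in V$ exactly when $A_i\in V$ for $U$-most $i$. For any class $\cU$ of ultrafilters, let $\cU^\perp$ be the class of ultrafilters which commute with all members of $\cU$.
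\begin{lemma}\label{l:perp}
The class $\cU^\perp$ is monadic. If $\cU$ is monadic, an ultrafilter lies in $\cU^\perp$ if, and only if, it is $\cU$-closed.
\end{lemma}
\begin{proof}
Principal ultrafilters commute with all ultrafilters. The quantifier associated with $\ulim_V W_j$ is $\forall^V j\ \forall^{W_j}k$, and if $U$ commutes with $V$ and with each $W_j$ then $\forall^U i$ can be moved across both quantifiers in turn. This proves the first assertion. Members of $\cU^\perp$ are plainly $\cU$-closed. Conversely, let $V$ be $\cU$-closed and $U\in\cU$. If $A_i\in V$ for $U$-most $i$ then $\ulim_U A_i\in V$, and the reverse implication follows by taking complements.
\end{proof}
In particular, images of commuting ultrafilters commute. Let us say that an ultrafilter $W$ on $K$ \emph{exhausts} an infinite cardinal $\kappa$ if a set $S$ of cardinality $\kappa$ can be written as $\ulim_W S_k$, where each $S_k\subseteq S$ has cardinality less than $\kappa$. The successor case of the next lemma is a familiar argument, cf.~\cite{KP1971}.
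\begin{lemma}\label{l:exhaust}
Let $\kappa$ be an infinite cardinal and $W$ a uniform ultrafilter on $\kappa$ or on $\kappa^+$. Then $W$ exhausts $\kappa$, and $W$ commutes with no uniform ultrafilter on $\kappa$.
\end{lemma}
\begin{proof}
If $W$ is uniform on $\kappa$, take $S_k=\{\alpha\mid\alpha<k\}$. Suppose $W$ is uniform on $\kappa^+$, and choose an injection $e_k\colon k\to\kappa$ for each ordinal $k<\kappa^+$. For each $x<\kappa^+$, the value $e_k(x)$ is defined for $W$-most $k$.

Assume first that there is an $x$ such that, for every $\alpha<\kappa$, we have $e_k(x)>\alpha$ for $W$-most $k$. Then the sets $\{\alpha\mid \alpha<e_k(x)\}$ have limit $\kappa$. Otherwise, for each $x$ there is $\alpha_x<\kappa$ such that $e_k(x)\leq\alpha_x$ for $W$-most $k$. Choose a set $S\subseteq\kappa^+$ of cardinality $\kappa$ on which $\alpha_x$ has a constant value $\alpha$. Then the sets $S_k=\{x\in S\mid x<k,\ e_k(x)\leq\alpha\}$ have cardinality less than $\kappa$, and their limit is $S$.

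Finally, a uniform ultrafilter on $S$ contains $S=\ulim_W S_k$ but none of the $S_k$, so it does not commute with $W$.
\end{proof}
We come to the key step. The passage from a function on a power-set to a submeasure, used in the proof, is borrowed from the study of sequentially continuous functions on Cantor cubes, cf.~\cite{Mazur1952,BH2001}.
\begin{proposition}\label{p:extension}
Let $\cU$ be a monadic class such that $\Set^{\cU}$ is Hausdorff. Then every proper $\cU$-closed filter is contained in a member of $\cU^\perp$.
\end{proposition}
\begin{proof}
Let $F$ be a proper $\cU$-closed filter on a set $S$. The dual ideal $N$ is also $\cU$-closed, so the equivalence relation $A\sd B\in N$ is a subalgebra of $\P(S)\times\P(S)$. In the quotient algebra $Q$ the classes of $\emptyset$ and $S$ are distinct. By Lemma~\ref{l:normal} and Urysohn's Lemma, some continuous function $\Spec Q\to[0,1]$ takes the values $0$ and $1$ at these two points. Composing with the quotient map and using~\eqref{eq:converges}, we obtain $f\colon\P(S)\to[0,1]$ such that
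\begin{itemize}
\item $f(\emptyset)=0$ and $f(S)=1$;
\item $f(A)=f(B)$ whenever $A\sd B\in N$;
\item $f(\ulim_U A_i)=\ulim_U f(A_i)$ whenever $U\in\cU$.
\end{itemize}
For $A\subseteq S$, define
\[
\nu(A)=\sup\{|f(B)-f(C)|\mid B,C\subseteq S,\ B\sd C\subseteq A\}.
\]
The function $\nu$ is monotone, vanishes on $N$, and satisfies $\nu(S)=1$. It is also subadditive. Indeed, if $B\sd C\subseteq A\cup A'$, then $D=(B\setminus A)\cup(C\cap A)$ satisfies $B\sd D\subseteq A$ and $D\sd C\subseteq A'$.
\begin{claim}\label{cl:submeasure}
If $U\in\cU$ and $A=\ulim_U A_i$, then $\ulim_U\nu(A_i\sd A)=0$.
\end{claim}
\begin{proof}[of Claim]
Choose $B_i,C_i$ with $B_i\sd C_i\subseteq A_i\sd A$ and $|f(B_i)-f(C_i)|\geq\frac12\nu(A_i\sd A)$. Since $\ulim_U(A_i\sd A)=\emptyset$, we have $\ulim_U B_i=\ulim_U C_i$. Hence $\ulim_U f(B_i)=\ulim_U f(C_i)$, and the claim follows.
\end{proof}
Let $\pi\colon\P(S)\to M$ be the quotient of the Boolean algebra $\P(S)$ by the ideal on which $\nu$ vanishes. Then $M$ is a non-trivial Boolean algebra, and $d(\pi A,\pi B)=\nu(A\sd B)$ is a metric on $M$ for which the Boolean operations are continuous. By Claim~\ref{cl:submeasure}, the family $(\pi A_i)$ converges in $M$ to $\pi(\ulim_U A_i)$ along any $U\in\cU$. For each ultrafilter $P$ of $M$, the ultrafilter $\pi^{-1}(P)$ contains $F$. By Lemma~\ref{l:perp}, it remains to choose $P$ so that $\pi^{-1}(P)$ is $\cU$-closed.

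Suppose all members of $\cU$ are countably complete. Then Claim~\ref{cl:submeasure} gives $\pi(\ulim_U A_i)=\pi A_i$ for $U$-most $i$, and any $P$ will do.

Otherwise, some member of $\cU$ has an image which is a non-principal ultrafilter on $\omega$. Every sequence in $M$ converges along this image, so the metric space $M$ is compact. Thus $(M,\sd)$ is a compact abelian group, and its continuous characters separate points. Choose one, say $\chi$, which is non-trivial on the top element. As $\chi$ takes values in $\{1,-1\}$, its kernel is open. The set
\[
\{a\in M\mid \chi(a\wedge b)=1\ \text{for all}\ b\in M\}
\]
is a proper ideal of $M$, and it is open because $M$ is compact. A maximal ideal containing it is an open subgroup. Its complement $P$ is then an ultrafilter which is closed in $M$, and so $\pi^{-1}(P)$ is $\cU$-closed.
\end{proof}
\begin{proposition}\label{p:alternative}
Let $\cU$ be a monadic class such that $\Set^{\cU}$ is Hausdorff, and let $\kappa$ be regular. Exactly one of the classes $\cU$ and $\cU^\perp$ contains a uniform ultrafilter on $\kappa$. The same class contains a uniform ultrafilter on $\kappa^+$.
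\end{proposition}
\begin{proof}
Suppose $\cU$ contains no uniform ultrafilter on $\kappa$. For $U\in\cU(I)$, every function $I\to\kappa$ is then bounded on a member of $U$. It follows that the filter generated by the sets $\kappa\setminus\alpha$, for $\alpha<\kappa$, is $\cU$-closed. By Proposition~\ref{p:extension} it extends to a member of $\cU^\perp$, which is uniform. So at least one of the two classes contains a uniform ultrafilter on $\kappa$, and likewise on $\kappa^+$. By Lemma~\ref{l:exhaust}, if one class contains a uniform ultrafilter on $\kappa$, the other contains none on $\kappa$ or $\kappa^+$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main result}\label{s:main}
In this section we prove the following theorem. In view of Example~\ref{ex:filtral}, its first item contains~\cite[Theorem~5.1]{MR2020}.
\begin{theorem}\label{t:main}
Let $\X$ be a non-trivial well-pointed pretopos with all set-indexed copowers of its terminal object, and suppose every object of $\X$ is Hausdorff.
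\begin{enumerate}
\item $\X$ is equivalent to $\KH$ if, and only if, it is compact at $\omega$ and at every measurable cardinal.
\item If $\X$ is equivalent neither to $\Set$ nor to $\KH$, there is a measurable cardinal $\lambda$ such that, for every $n<\omega$, the $n$-th successor $\lambda^{+n}$ carries a uniform $\lambda$-complete ultrafilter.
\end{enumerate}
In particular, if there is no measurable cardinal, then $\Set$ and $\KH$ are the only such categories up to equivalence.
\end{theorem}
Recall that a filter is \emph{$\lambda$-complete} if it is closed under intersections of fewer than $\lambda$ sets. An uncountable cardinal $\lambda$ is \emph{measurable} if it carries a non-principal $\lambda$-complete ultrafilter. It is then regular, and $2^\delta<\lambda$ for all $\delta<\lambda$~\cite[Chapter~10]{Jech2003}. We need the following standard fact.
\begin{lemma}\label{l:complete}
If a monadic class contains no uniform ultrafilter on a regular cardinal below $\lambda$, then all its members are $\lambda$-complete.
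\end{lemma}
\begin{proof}
Suppose a member $V$ is not $\lambda$-complete. Let $\delta<\lambda$ be the least cardinality of a partition of the underlying set into sets not in $V$. The corresponding image of $V$ on $\delta$ is non-principal and $\delta$-complete. Hence it is uniform and $\delta$ is regular, a contradiction.
\end{proof}
\begin{lemma}\label{l:first-failure}
Let $\cU\neq\beta$ be a monadic class such that $\Set^{\cU}$ is Hausdorff. There is a least regular cardinal $\lambda$ at which $\Set^{\cU}$ is not compact, and $\lambda$ is $\omega$ or measurable. Moreover, $\cU^\perp$ contains a uniform ultrafilter on $\lambda$, and $\cU$ contains all ultrafilters on sets of cardinality less than $\lambda$.
\end{lemma}
\begin{proof}
If $\Set^{\cU}$ were compact at all regular cardinals, Lemmas~\ref{l:compact-at} and~\ref{l:chains} would give $\cU=\beta$. So $\lambda$ exists. By Proposition~\ref{p:alternative}, $\cU^\perp$ contains a uniform ultrafilter $V$ on $\lambda$, and none on a smaller regular cardinal. By Lemma~\ref{l:complete}, $V$ is $\lambda$-complete. Thus $\lambda$ is $\omega$ or measurable. In both cases, an ultrafilter on a set of cardinality less than $\lambda$ has fewer than $\lambda$ members, and so it belongs to $\cU$ by Lemma~\ref{l:chains}.
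\end{proof}
\begin{proof}[of Theorem~\ref{t:main}]
By Proposition~\ref{p:representation}, we may assume $\X=\Set^{\cU}$ for a monadic class $\cU$.

For item $1$, note that $\KH$ is compact at every regular cardinal. Conversely, if $\X$ is compact at $\omega$ and at all measurable cardinals, then $\cU=\beta$ by Lemma~\ref{l:first-failure}. So $\X\simeq\KH$ by Manes' theorem.

For item $2$, Proposition~\ref{p:alternative} assigns each regular cardinal to exactly one of the classes $\cU$ and $\cU^\perp$, namely the one containing a uniform ultrafilter on it. Since $\X\not\simeq\KH$, some cardinal is assigned to $\cU^\perp$, by Lemma~\ref{l:first-failure}. Since $\X\not\simeq\Set$, the class $\cU$ has a non-principal member, so some cardinal is assigned to $\cU$, by Lemma~\ref{l:complete}. Of the two classes, let $\cV$ be the one to which $\omega$ is not assigned, and let $\lambda>\omega$ be the least cardinal assigned to $\cV$. All members of $\cV$ are $\lambda$-complete by Lemma~\ref{l:complete}. By Proposition~\ref{p:alternative} and induction, $\cV$ contains a uniform ultrafilter on $\lambda^{+n}$ for every $n$. The case $n=0$ shows that $\lambda$ is measurable.
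\end{proof}
The theorem also has consequences which do not mention large cardinals.
\begin{corollary}
A category satisfying Assumption~\ref{a:standing} is equivalent to $\KH$ if, and only if, $\Spec X$ is a Lindel\"of Hausdorff space for every object $X$.
\end{corollary}
\begin{proof}
Necessity is clear. The Lindel\"of property gives compactness at every uncountable regular cardinal. Compactness at $\omega$ follows from compactness at $\omega_1$, by Propositions~\ref{p:representation} and~\ref{p:alternative} and Lemma~\ref{l:compact-at}. Now apply item $1$ in Theorem~\ref{t:main}.
\end{proof}
The next two examples show that the Hausdorff axiom can neither be confined to a covering family of objects, nor be replaced by compactness.
\begin{example}
The ultrafilters which have a countable member form a monadic class $\cU$. Each free algebra $\cU(I)$ is Hausdorff, because the sets $\{U\in\cU(I)\mid A\in U\}$ are clopen. So every object of $\Set^{\cU}$ is a quotient of a Hausdorff object. But this category is compact at $\omega$ and not at $\omega_1$, so it is neither $\Set$ nor $\KH$.
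\end{example}
\begin{example}\label{ex:compact}
Fix an infinite set $A$. Let $T(I)$ be the set of functions $t\colon A^I\to A$ which send each constant family to its value, and factor through the ultrapower $A^I/U$ for some ultrafilter $U$ on $I$. Evaluating $t$ at families with two values shows that $U$ is unique; call it the type of $t$. These operations include the projections. They are closed under composition, for if $t$ has type $U$ and $s_i$ has type $W_i$, then the composite has type $\ulim_U W_i$. So $T$ is a monad, and $A$ is a $T$-algebra. For $B\subseteq I$, the map $T(B)\to T(I)$ is injective, and its image consists of the operations whose type contains $B$. Hence $T$ preserves finite coproducts. It also preserves the singleton, so $\Set^T$ satisfies Assumption~\ref{a:standing}.

Every ultrafilter is a type, since $A\to A^I/U$ has a retraction. Given an algebra $a\colon T(X)\to X$ and closed subsets of $\Spec X$ with the finite intersection property, choose $t\in T(X)$ whose type contains them. Then $a(t)$ lies in them all. So $\Spec X$ is compact for every $X$. However, an injective sequence in $A$ is not constant modulo a non-principal ultrafilter, and can therefore be sent to any element of $A$ by a suitable $t\in T(\omega)$. Thus the proper subalgebras of $A$ are finite, $A$ is not Hausdorff, and $\Set^T\not\simeq\KH$.
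\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A duality for Hausdorff pretoposes}\label{s:duality}
We now determine which monadic classes give Hausdorff pretoposes, with no set-theoretic hypothesis. We begin with a converse to Proposition~\ref{p:extension}.
\begin{proposition}\label{p:converse}
Let $\cU$ and $\cV$ be monadic classes with $\cU\subseteq\cV^\perp$. If every proper $\cV$-closed filter is contained in a member of $\cU$, then $\Set^{\cU}$ is Hausdorff.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:normal}, it suffices to show that $\Spec\cU(I)$ is normal for every set $I$. For a non-empty subalgebra $C$ of $\cU(I)$, put $F_C=\bigcap C$. This filter on $I$ is $\cV$-closed, because each member of $C$ is.
\begin{claim}\label{cl:closed}
If $U\in\cU(I)$ contains $F_C$, then $U\in C$.
\end{claim}
\begin{proof}[of Claim]
For $A\subseteq I$, let $\widehat{A}=\{W\in C\mid A\in W\}$. The map $A\mapsto\widehat{A}$ is a Boolean homomorphism $\P(I)\to\P(C)$. It preserves limits along members of $\cV$, since these commute with each $W\in C$. As $U$ is $\cV$-closed, so is the filter
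\[
G=\{Z\subseteq C\mid \widehat{A}\subseteq Z\ \text{for some}\ A\in U\}.
\]
This filter is proper, because $\widehat{A}=\emptyset$ implies $I\setminus A\in F_C\subseteq U$. Extend it to $\Omega\in\cU(C)$. The limit along $\Omega$ of the inclusion $C\to\cU(I)$ lies in $C$. It equals $\{A\mid\widehat{A}\in\Omega\}$, which contains $U$ and hence is $U$.
\end{proof}
Let $C,C'$ be disjoint non-empty subalgebras. The filter $\{A\cap A'\mid A\in F_C,\ A'\in F_{C'}\}$ is $\cV$-closed. Were it proper, it would extend to a member of $\cU(I)$, which would lie in $C\cap C'$ by Claim~\ref{cl:closed}. So there is $A\in F_C$ with $I\setminus A\in F_{C'}$. The clopen set $\{U\in\cU(I)\mid A\in U\}$ contains $C$ and misses $C'$.
\end{proof}
\begin{lemma}\label{l:double-perp}
If $\cU$ is a monadic class and $\Set^{\cU}$ is Hausdorff, then $\cU^{\perp\perp}=\cU$.
\end{lemma}
\begin{proof}
The inclusion $\cU\subseteq\cU^{\perp\perp}$ is clear, so we may assume $\cU\neq\beta$. Let $W\in\cU^{\perp\perp}$ be an ultrafilter on $I$. We consider filters on the set $W$ itself. Let $G_0$ be the filter generated by the sets
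\[
Z_e=\{A\in W\mid A\cap e=\emptyset\},\quad e\subseteq I\ \text{finite and non-empty}.
\]
Let $G$ be the subalgebra of the $\cU$-algebra $\P(W)$ generated by $G_0$. It is the image of the free algebra $\cU(G_0)$, so it consists of the limits of families in $G_0$ along members of $\cU$. It is also the closure of $G_0$ in $\Spec\P(W)$. Since union and intersection are continuous in each variable, $G$ is a filter.

Suppose $G$ is proper. By Proposition~\ref{p:extension} it extends to some $V\in\cU^\perp$. Every $i\in I$ satisfies $\forall^V A\ \,i\notin A$, whereas every $A\in W$ satisfies $\forall^W i\ \,i\in A$. This is impossible, since $V$ and $W$ commute.

Therefore $\emptyset\in G$, and there are $U\in\cU(K)$ and finite non-empty sets $e_k\subseteq I$ with $\ulim_U Z_{e_k}=\emptyset$. That is, each $A\in W$ meets $e_k$ for $U$-most $k$. So each $A\in W$ belongs to some member of
\[
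H=\Big\{g_*U\ \Big|\ g\in\prod_{k\in K}e_k\Big\}\subseteq\cU(I).
\]
The sets $\{W'\in H\mid A\in W'\}$, for $A\in W$, are thus contained in an ultrafilter $\Omega$ on $H$, and $W$ is the limit along $\Omega$ of the members of $H$. It remains to show that $\Omega\in\cU$.

Let $\lambda$ be as in Lemma~\ref{l:first-failure}, and let $V'\in\cU^\perp$ be uniform on $\lambda$. By that lemma, it is enough to prove $|H|<\lambda$. Take any $g_\alpha\in\prod_k e_k$, for $\alpha<\lambda$. As $e_k$ is finite, there is $g(k)\in e_k$ such that $g_\alpha(k)=g(k)$ for $V'$-most $\alpha$. Since $U$ and $V'$ commute, for $V'$-most $\alpha$ the functions $g_\alpha$ and $g$ agree on a member of $U$. So the ultrafilters $(g_\alpha)_*U$ are not pairwise distinct, as required.
\end{proof}
\begin{theorem}\label{t:duality}
The assignment $\cU\mapsto\Set^{\cU}$ is a one-to-one correspondence between Hausdorff pretoposes, up to equivalence, and monadic classes $\cU$ such that every proper $\cU^\perp$-closed filter is contained in a member of $\cU$. The operation $\cU\mapsto\cU^\perp$ is an involution on these classes. It exchanges $\Set$ and $\KH$, and at each regular cardinal exactly one of $\Set^{\cU}$ and $\Set^{\cU^\perp}$ is compact.
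\end{theorem}
\begin{proof}
If $\cU$ has the stated property, then $\Set^{\cU}$ is Hausdorff by Proposition~\ref{p:converse}. Conversely, suppose $\Set^{\cU}$ is Hausdorff. By Proposition~\ref{p:extension}, we can apply Proposition~\ref{p:converse} to the pair $(\cU^\perp,\cU)$, so $\Set^{\cU^\perp}$ is Hausdorff. Applying Proposition~\ref{p:extension} to $\cU^\perp$, we see that every proper $\cU^\perp$-closed filter is contained in a member of $\cU^{\perp\perp}$, which is $\cU$ by Lemma~\ref{l:double-perp}. Together with Proposition~\ref{p:representation}, this gives the correspondence and the involution. The involution sends the class of principal ultrafilters to $\beta$. The last assertion follows from Proposition~\ref{p:alternative} and Lemma~\ref{l:compact-at}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification of Hausdorff pretoposes}\label{s:classification}
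In this last section we make the classes of Theorem~\ref{t:duality} explicit. For an ultrafilter $U$, let $\dec U$ be the set of infinite cardinals $\kappa$ such that $U$ is \emph{$\kappa$-decomposable}, i.e.\ some image of $U$ is a uniform ultrafilter on $\kappa$. Given a class $\Sigma$ of infinite cardinals, write $\Sigma^c$ for the class of the remaining infinite cardinals, and put
\[
\cU_\Sigma=\{U\mid\dec U\subseteq\Sigma\}.
\]
\begin{definition}\label{d:admissible}
A class $\Sigma$ of infinite cardinals is \emph{admissible} if, for every infinite cardinal $\kappa$:
\begin{enumerate}
\item the interval of cardinals $[\kappa,2^\kappa]$ is contained in $\Sigma$ or in $\Sigma^c$;
\item there is a uniform ultrafilter $U$ on $\kappa^+$ such that $\dec U$ is contained in $\Sigma$ or in $\Sigma^c$.
\end{enumerate}
\end{definition}
The definition is symmetric in $\Sigma$ and $\Sigma^c$. If $\Sigma$ is admissible and $\kappa\in\Sigma$, then $\kappa^+\in\Sigma$, so the ultrafilter in item $2$ lies in $\cU_\Sigma$. By Lemma~\ref{l:exhaust},
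\begin{equation}\label{eq:exhaust}
\text{every}\ \kappa\in\Sigma\ \text{is exhausted by a member of}\ \cU_\Sigma,
\end{equation}
and likewise for $\Sigma^c$. Under GCH, the next lemma follows from the main theorem of~\cite{Goldberg2021}. We include a direct proof.
\begin{lemma}\label{l:orthogonal}
If $\Sigma$ is admissible, then $\cU_\Sigma=(\cU_{\Sigma^c})^\perp$. In particular, $\cU_\Sigma$ is monadic.
\end{lemma}
\begin{proof}
If $U\notin\cU_\Sigma$, some image of $U$ is uniform on a cardinal $\kappa\in\Sigma^c$. The class $\cU_{\Sigma^c}$ contains a uniform ultrafilter on $\kappa^+$, which by Lemma~\ref{l:exhaust} does not commute with that image. So $U\notin(\cU_{\Sigma^c})^\perp$.

For the other inclusion, write $\|U\|$ for the least cardinality of a member of $U$. This cardinal is $1$ or belongs to $\dec U$. Suppose $U\in\cU_\Sigma$ and $V\in\cU_{\Sigma^c}$ do not commute, and choose them with $\kappa=\min(\|U\|,\|V\|)$ least. Neither is principal, so $\kappa$ is infinite. By symmetry assume $\kappa=\|V\|$. Restricting $V$ to one of its members, we may assume it is an ultrafilter on $\kappa$. Let $R\subseteq I\times\kappa$ witness the failure of commutation, and let $U'\in\cU_\Sigma$ be the image of $U$ under
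\[
I\to\P(\kappa),\quad i\mapsto\{j\mid (i,j)\in R\}.
\]
The membership relation shows that $U'$ does not commute with $V$. But $\|U'\|\leq 2^\kappa$ and $[\kappa,2^\kappa]\subseteq\Sigma^c$, whence $\|U'\|<\kappa$. This contradicts the choice of $\kappa$.
\end{proof}
\begin{proposition}\label{p:existence}
If $\Sigma$ is admissible, then $\Set^{\cU_\Sigma}$ is Hausdorff.
\end{proposition}
\begin{proof}
Put $\cU=\cU_\Sigma$ and $\cV=\cU_{\Sigma^c}$. For $\cA\subseteq\P(I)$, let $\overline{\cA}$ be the set of limits of families in $\cA$ along members of $\cV$. We prove the following statement by induction on $\kappa=|\cA|$, simultaneously for all sets $I$:
\begin{quote}
If $F$ is a proper $\cV$-closed filter on $I$, some member of $\cU(I)$ contains $F\cap\overline{\cA}$.
\end{quote}
The case $\cA=\P(I)$ gives the result, by Lemma~\ref{l:orthogonal} and Proposition~\ref{p:converse}. If $\kappa$ is finite, then $\overline{\cA}=\cA$ and a principal ultrafilter will do.

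Suppose $\kappa\in\Sigma$. By~\eqref{eq:exhaust}, we have $\cA=\ulim_W\cA_k$ for some $W\in\cU$ and subfamilies $\cA_k$ of cardinality less than $\kappa$. Choose $U_k\in\cU(I)$ containing $F\cap\overline{\cA_k}$, and put $U=\ulim_W U_k\in\cU(I)$. Let $A\in F$ be of the form $\ulim_V A_j$, with $V\in\cV$ and $A_j\in\cA$. For every $j$ we have $\forall^W k\ \,A_j\in\cA_k$. Since $W$ and $V$ commute, $\forall^W k\ \forall^V j\ \,A_j\in\cA_k$. So, for $W$-most $k$, the set $A$ belongs to $F\cap\overline{\cA_k}\subseteq U_k$. Hence $A\in U$.

Suppose $\kappa\in\Sigma^c$. Let $q\colon I\to J$ be the surjection which identifies elements lying in the same members of $\cA$. Then $|J|\leq 2^\kappa$, and $F'=\{Z\subseteq J\mid q^{-1}(Z)\in F\}$ is a proper $\cV$-closed filter. Choose $Y\subseteq J$ of least cardinality $\delta$ such that $J\setminus Y\notin F'$. We have $\delta\notin\Sigma^c$. For otherwise~\eqref{eq:exhaust} would express $Y$ as a limit of smaller sets along a member of $\cV$; their complements lie in $F'$, and hence so would $J\setminus Y$. Thus either $\delta$ is finite, or the intervals $[\delta,2^\delta]\subseteq\Sigma$ and $[\kappa,2^\kappa]\subseteq\Sigma^c$ are disjoint. As $\delta\leq 2^\kappa$, in both cases $2^\delta<\kappa$.

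The inductive hypothesis therefore applies to the family $\P(Y)$ and the proper $\cV$-closed filter $\{Z\cap Y\mid Z\in F'\}$ on $Y$. It yields $U'\in\cU(Y)$ containing this filter. Choose $s\colon Y\to I$ with $q(s(y))=y$ for all $y$. Every $A\in F\cap\overline{\cA}$ is a union of fibres of $q$, so $A=q^{-1}(Z)$ with $Z\in F'$. Then $s^{-1}(A)=Z\cap Y\in U'$. Hence $s_*U'$ is as required.
\end{proof}
\begin{theorem}\label{t:classification}
For every admissible class $\Sigma$, the category $\Set^{\cU_\Sigma}$ is a Hausdorff pretopos with dual $\Set^{\cU_{\Sigma^c}}$. Distinct admissible classes give inequivalent categories. If $2^\kappa<\kappa^{+\omega}$ for all infinite $\kappa$, and in particular under GCH, every Hausdorff pretopos is equivalent to one of these.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition~\ref{p:existence} and Lemma~\ref{l:orthogonal}. By Lemma~\ref{l:compact-at} and admissibility, $\kappa\in\Sigma$ exactly when $\Set^{\cU_\Sigma}$ is compact at $\kappa^+$. This proves the second assertion.

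For the third, take a Hausdorff pretopos, which we may assume to be $\Set^{\cU}$. Let $\Sigma$ be the class of infinite $\kappa$ such that $\cU$ contains a uniform ultrafilter on $\kappa^+$. By Proposition~\ref{p:alternative}, $\Sigma^c$ is obtained in the same way from $\cU^\perp$. If $\kappa\in\Sigma^c$, Lemma~\ref{l:exhaust} shows that $\cU$ contains no uniform ultrafilter on $\kappa$. Hence $\cU\subseteq\cU_\Sigma$, and similarly $\cU^\perp\subseteq\cU_{\Sigma^c}$. This gives item $2$ in Definition~\ref{d:admissible}. Proposition~\ref{p:alternative}, applied to $\kappa^+$, also shows that $\kappa\in\Sigma$ if, and only if, $\kappa^+\in\Sigma$. Since $2^\kappa=\kappa^{+n}$ for some $n<\omega$, item $1$ holds too. So $\Sigma$ is admissible, and Lemmas~\ref{l:orthogonal} and~\ref{l:double-perp} give
\[
\cU_\Sigma=(\cU_{\Sigma^c})^\perp\subseteq\cU^{\perp\perp}=\cU.
\]
Therefore $\cU=\cU_\Sigma$.
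\end{proof}
The empty class corresponds to $\Set$, and the class of all infinite cardinals to $\KH$. To obtain other examples, recall that an uncountable regular cardinal $\lambda$ is \emph{strongly compact} if every proper $\lambda$-complete filter extends to a $\lambda$-complete ultrafilter. Such a cardinal is measurable.
\begin{corollary}\label{c:strongly-compact}
If there are $n$ strongly compact cardinals, there are at least $2^{n+1}$ pairwise inequivalent Hausdorff pretoposes. If $\lambda$ is strongly compact, some Hausdorff pretopos is compact at every regular cardinal below $\lambda$ and is not equivalent to $\KH$.
\end{corollary}
\begin{proof}
Let $\lambda_1<\dots<\lambda_n$ be strongly compact, and put $\lambda_0=\omega$ and $\lambda_{n+1}=\infty$. If $\kappa$ lies in the interval $[\lambda_m,\lambda_{m+1})$, so does $2^\kappa$. The filter on $\kappa^+$ generated by the final segments is $\lambda_m$-complete, so it extends to a $\lambda_m$-complete ultrafilter $U$. This is uniform, and $\dec U\subseteq[\lambda_m,\kappa^+]$. Hence every union of some of these $n+1$ intervals is admissible. For the second assertion, take $\Sigma=[\omega,\lambda)$.
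\end{proof}
\begin{remark}
Corollary~\ref{c:strongly-compact} shows that the reference to large cardinals cannot be deleted from either item of Theorem~\ref{t:main}, provided strongly compact cardinals are consistent. We leave two questions open. The first is the exact consistency strength of the existence of a third Hausdorff pretopos, which lies between that of the cardinal in item $2$ of Theorem~\ref{t:main} and that of a strongly compact cardinal. The second is whether the last assertion of Theorem~\ref{t:classification} holds with no assumption on cardinal arithmetic.
\end{remark}

\refs

\bibitem[Balcar \& Hu\v{s}ek, 2001]{BH2001}
B.~Balcar and M.~Hu\v{s}ek, \emph{Sequential continuity and submeasurable cardinals}, Topology Appl. \textbf{111} (2001), 49--58.

\bibitem[Blass, 1976]{Blass1976}
A.~Blass, \emph{Exact functors and measurable cardinals}, Pacific J. Math. \textbf{63} (1976), no.~2, 335--346.

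\bibitem[Borceux, 1994]{Borceux2}
F.~Borceux, \emph{Handbook of categorical algebra 2}, Cambridge University Press, Cambridge, 1994.

\bibitem[B\"orger, 1987]{Borger1987}
R.~B\"orger, \emph{Coproducts and ultrafilters}, J. Pure Appl. Algebra \textbf{46} (1987), 35--47.

\bibitem[Borlido, Karazeris, Reggio \& Tsamis, 2023]{BKRT2023}
C.~Borlido, P.~Karazeris, L.~Reggio, and K.~Tsamis, \emph{Filtral pretoposes and compact Hausdorff locales}, arXiv:2306.11169, 2023.

\bibitem[Goldberg, 2021]{Goldberg2021}
G.~Goldberg, \emph{On products of ultrafilters}, arXiv:2102.04677, 2021.

\bibitem[Jech, 2003]{Jech2003}
T.~Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

\bibitem[Johnstone, 2002]{Elephant1}
P.~T.~Johnstone, \emph{Sketches of an elephant: a topos theory compendium. Vol.~1}, Oxford Logic Guides, vol.~43, Oxford University Press, 2002.

\bibitem[Kunen \& Prikry, 1971]{KP1971}
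K.~Kunen and K.~Prikry, \emph{On descendingly incomplete ultrafilters}, J. Symbolic Logic \textbf{36} (1971), 650--652.

\bibitem[Lawvere, 1964]{Lawvere1964}
F.~W.~Lawvere, \emph{An elementary theory of the category of sets}, Proc. Nat. Acad. Sci. U.S.A. \textbf{52} (1964), 1506--1511.

\bibitem[Leinster, 2013]{Leinster2013}
T.~Leinster, \emph{Codensity and the ultrafilter monad}, Theory Appl. Categ. \textbf{28} (2013), 332--370.

\bibitem[Makowsky \& Shelah, 1983]{MS1983}
J.~A.~Makowsky and S.~Shelah, \emph{Positive results in abstract model theory: a theory of compact logics}, Ann. Pure Appl. Logic \textbf{25} (1983), 263--299.

\bibitem[Manes, 1976]{Manes1976}
E.~G.~Manes, \emph{Algebraic theories}, Graduate Texts in Mathematics, vol.~26, Springer, New York, 1976.

\bibitem[Manes, 2010]{Manes2010}
E.~G.~Manes, \emph{Monads in topology}, Topology Appl. \textbf{157} (2010), 961--989.

\bibitem[Marqu\`es \& Reggio, 2025]{MqR2025}
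J.~Marqu\`es and L.~Reggio, \emph{Poset-enriched pretoposes and compact ordered spaces}, arXiv:2508.09944, 2025.

\bibitem[Marra \& Reggio, 2020]{MR2020}
V.~Marra and L.~Reggio, \emph{A characterisation of the category of compact Hausdorff spaces}, Theory Appl. Categ. \textbf{35} (2020), 1871--1906; arXiv:1808.09738.

\bibitem[Mazur, 1952]{Mazur1952}
S.~Mazur, \emph{On continuous mappings on Cartesian products}, Fund. Math. \textbf{39} (1952), 229--238.

\bibitem[Noble, 1971]{Noble1971}
N.~Noble, \emph{Products with closed projections. II}, Trans. Amer. Math. Soc. \textbf{160} (1971), 169--183.

\bibitem[Richter, 1992]{Richter1992}
G.~Richter, \emph{Axiomatizing algebraically behaved categories of Hausdorff spaces}, Category theory 1991, CMS Conf. Proc., vol.~13, Amer. Math. Soc., Providence, RI, 1992, pp.~367--389.

\endrefs

\end{document}
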